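\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}

\title[The testing theorem for N\"orlund operators]{A short proof of the testing theorem for N\"orlund operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
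\begin{document}
\begin{abstract}
Stylogiannis proved that a N\"orlund operator with nonnegative weights is
bounded on one Hardy space $H^p$, $1<p<\infty$, or on all of them, exactly
when a quadratic testing constant $\tau$ is finite. We give a short proof
based on Green's formula and one Calder\'on--Zygmund decomposition. It
bounds the $H^p$ norm by a constant times $\tau^{\max\{1/p,1/p'\}}$.
Because this exponent is less than one, necessity follows from sufficiency
by interpolation. The Carleson--Hunt theorem, Rubio de Francia's inequality
and the theory of lacunary sets are not needed. An example shows that for
$p\ne2$ the $H^p$ and $H^2$ operator norms are not uniformly comparable,
which answers a question of Stylogiannis.
\end{abstract}
\maketitle

\section{Introduction}

A N\"orlund operator replaces each Taylor coefficient of a function by a
weighted mean of the coefficients up to that index. Stylogiannis \cite{St}
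recently determined when such an operator is bounded on $H^p$, and found
that the answer is the same for all $1<p<\infty$. His proof draws on some
of the deepest theorems of Fourier analysis. We show that textbook tools
are enough.

Throughout, $a=(a_n)_{n\ge0}$ is a nonnegative sequence with $a_0>0$. We
write $A_n=a_0+\dots+a_n$, with $A_n=0$ for $n<0$. For $f$ analytic in the
unit disc $\D$, define $N_af$ by
\[
 \wh{N_af}(n)=\frac1{A_n}\sum_{k=0}^na_{n-k}\wh f(k)\qquad(n\ge0).
\]

Constant weights give the Ces\`aro operator, which was studied on $H^p$ by
Siskakis \cite{Sis}. For the matrix action on $\ell^p$, Borwein and Cass
\cite{BC} found sufficient conditions for boundedness. Cass and Kratz
\cite{CK} and Borwein \cite{Bo} characterized it under regularity
assumptions on the weights. The criterion of \cite{St} makes no such
assumption, and the proof given there is the only earlier one we know.

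\subsection{The characterization}

For an integer $J\ge1$ let $D_J(z)=\sum_{k=0}^{J-1}z^k$. The $n$th
coefficient of $N_aD_J$ is $R_J(n)=1-A_{n-J}/A_n$, and the testing constant
is
\begin{equation}\label{eq:tau}
 \tau(a)=\sup_{J\ge1}\frac{\|N_aD_J\|_2^2}{\|D_J\|_2^2}
 =\sup_{J\ge1}\frac1J\sum_{n\ge0}R_J(n)^2\in[1,\infty].
\end{equation}
We abbreviate the operator norm on $H^p$ to $\|\cdot\|_{p\to p}$ and put
$p'=p/(p-1)$. The following is \cite[Theorem~1.1]{St}, with explicit bounds
in place of the unspecified ones given there.

\begin{theorem}\label{thm:main}
For nonnegative weights with $a_0>0$, these statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\|N_a\|_{p\to p}<\infty$ for some $p\in(1,\infty)$;
\item $\|N_a\|_{2\to2}<\infty$;
\item $\tau(a)<\infty$;
\item $\|N_a\|_{p\to p}<\infty$ for all $p\in(1,\infty)$.
\end{enumerate}
One has
\begin{equation}\label{eq:two}
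 \tau(a)\le\|N_a\|_{2\to2}^2\le64\,\tau(a).
\end{equation}
For $1<p<\infty$ and $\gamma=\max\{1/p,1/p'\}<1$, there is a constant
$C_p$, depending only on $p$, such that
\begin{equation}\label{eq:p}
 C_p^{-1}\tau(a)^{1-\gamma}\le\|N_a\|_{p\to p}\le C_p\,\tau(a)^{\gamma}.
\end{equation}
\end{theorem}

The upper exponent in \eqref{eq:p} is optimal for $p\ge2$, and the lower
one for $p\le2$. The example that shows this,
Proposition~\ref{prop:example}, also gives a negative answer to the
question in \cite[\S1.1]{St} whether $\|N_a\|_{p\to p}$ and
$\|N_a\|_{2\to2}$ are always comparable.

\subsection{Proof strategy and notation}

Section~\ref{sec:bil} writes $1/A_n$ as an exact average of step functions
that are constant on level sets of $(A_n)$. Fefferman's inequality then
bounds $|\langle N_af,g\rangle|$ by $\tau(a)^{1/2}$ times the integral of
$|f|$ against a square function of $g$. This one estimate serves for all
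$p$. It replaces the use in \cite{St} of Page's theorem, random cut
points, Rosenthal's inequality and the Carleson--Hunt theorem.

Section~\ref{sec:lp} bounds the square function by a Calder\'on--Zygmund
argument. This replaces the proof of finite lacunary order, the
Sj\"ogren--Sj\"olin theorem \cite{SS}, de Leeuw's transference and Rubio de
Francia's inequality \cite{RdF}. It also gives a constant that is a small
power of $\tau(a)$. For that reason the converse, in Section~\ref{sec:hp},
takes only a few lines of interpolation. No step distinguishes between
summable and nonsummable weights.

Three ideas are taken from \cite{St}: passing from $D_J$ to Cauchy kernels
by convexity, using reversed partial sums of $\sum a_nz^n$ as a
vector-valued Hankel symbol, and counting the places where $A_n$ doubles by
means of $R_J\ge1/2$. No result of \cite{St} is assumed. Other sources are
credited where they are used.

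We regard $H^p$ as a subspace of $L^p(\T)$, with normalized arc measure
$dm$. The symbol $\lesssim$ hides an absolute constant, and $\lesssim_q$ a
constant depending only on $q$. For an interval $I\subset\Z$, let $P_I$ be
the Fourier projection onto $I$. Put $P_+=P_{[0,\infty)}$ and
$S_L=P_{[0,L]}$. We let $\varphi$ be the formal series $\sum a_nz^n$. For a
formal series $F$ and a polynomial $g$, we write
$\langle F,g\rangle=\sum_n\wh F(n)\overline{\wh g(n)}$.

We quote only the following classical results, all found in \cite{Gr}: the
weak type $(1,1)$ of the Hardy--Littlewood maximal operator $\mathcal M$,
the interpolation theorems of Marcinkiewicz and Riesz--Thorin, Khintchine's
inequality, and M.~Riesz's theorem that $P_+$ is bounded on $L^q$ for
$1<q<\infty$. By Khintchine's inequality, $P_+$ is then bounded on
$L^q(\ell^2)$. Since $P_{[k,l)}=z^kP_+z^{-k}-z^lP_+z^{-l}$, it follows
that
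\begin{equation}\label{eq:riesz}
 \Big\|\Big(\sum_i|P_{I_i}h_i|^2\Big)^{1/2}\Big\|_q
 \lesssim_q\Big\|\Big(\sum_i|h_i|^2\Big)^{1/2}\Big\|_q
\end{equation}
for arbitrary intervals $I_i$ and finitely many trigonometric polynomials
$h_i$.

\section{The bilinear testing estimate}\label{sec:bil}

For $1\le s\le2$ and $j\in\Z$, put
\[
 W_j(s)=\{n\ge0:\ 2^js\le A_n<2^{j+1}s\},\qquad
 \cS_sg=\Big(\sum_j|P_{W_j(s)}g|^2\Big)^{1/2}.
\]
For fixed $s$ we call the nonempty sets $W_j(s)$ \emph{blocks}. They are
consecutive intervals that partition the nonnegative integers, and at most
one of them is infinite.

\begin{theorem}[Bilinear estimate]\label{thm:bil}
If $\tau(a)<\infty$, then for all analytic polynomials $f$ and $g$,
\[
 |\langle N_af,g\rangle|\le8\,\tau(a)^{1/2}
 \sup_{1\le s\le2}\int_\T|f|\,\cS_sg\,dm .
\]
\end{theorem}

We need Fefferman's $H^1$--BMO inequality \cite{FS} for vector-valued
polynomials. The proof below is the known one by Green's formula and
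Uchiyama's exponential weight. Treil \cite{Tr} uses the same method, with
the same constant, for Hankel operators on $H^2$. We write
$\mathsf P_w(\zeta)=(1-|w|^2)/|\zeta-w|^2$ for the Poisson kernel.

\begin{lemma}[Fefferman's inequality]\label{lem:feff}
Let $G$ and $U$ be analytic polynomials with values in $\mathbb C^d$, and
let $K>0$. Suppose that $G(0)=0$ and that
$\int_\T|G-G(w)|^2\,\mathsf P_w\,dm\le K^2$ for all $w\in\D$. Then
\[
 \Big|\int_\T\langle U,G\rangle\,dm\Big|\le2\sqrt e\,K\int_\T|U|\,dm .
\]
\end{lemma}

\begin{proof}
We may take $K=1$. Let $d\mu$ be $\log|z|^{-2}$ times normalized area
measure. For $v$ smooth on $\overline\D$, Green's formula reads
\begin{equation}\label{eq:green}
 \int_\D\dd v\,d\mu=\int_\T v\,dm-v(0).
\end{equation}
Fix $\varepsilon>0$ and put $\rho=(|U|^2+\varepsilon^2)^{1/2}$. Since
$|\langle U',U\rangle|\le\rho|U'|$,
\[
 \dd\rho=\frac{|U'|^2}{2\rho}-\frac{|\langle U',U\rangle|^2}{4\rho^3}
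 \ge\frac{|U'|^2}{4\rho},\qquad
 \dd\log\rho=\frac{|U'|^2}{2\rho^2}-\frac{|\langle U',U\rangle|^2}{2\rho^4}
 \ge0 .
\]
The function
\[
 u(w)=-\int_\T|G-G(w)|^2\,\mathsf P_w\,dm
     =|G(w)|^2-\int_\T|G|^2\,\mathsf P_w\,dm
\]
is a polynomial in $w$ and $\bar w$. It satisfies $-1\le u\le0$ on
$\overline\D$, and $\dd u=|G'|^2$. For real $\phi$ one has
$\dd e^\phi\ge e^\phi\,\dd\phi$. With $\phi=u+\log\rho$ this gives
$\dd(e^u\rho)\ge e^{-1}\rho|G'|^2$. Applying \eqref{eq:green} to $\rho$
and to $e^u\rho$, we obtain
\[
 \int_\D\frac{|U'|^2}\rho\,d\mu\le4\int_\T\rho\,dm,\qquad
 \int_\D\rho|G'|^2\,d\mu\le e\int_\T\rho\,dm .
\]
Finally, \eqref{eq:green} for $v=\langle U,G\rangle$ gives
$\int_\T\langle U,G\rangle\,dm=\int_\D\langle U',G'\rangle\,d\mu$. Use
Cauchy--Schwarz and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
Write $\tau=\tau(a)$.

\smallskip\noindent\emph{Cauchy kernels.}
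For $w\in\D$ let $k_w(z)=(1-wz)^{-1}$ and $r=|w|$. We have
$k_r=(1-r)\sum_{J\ge1}r^{J-1}D_J$, and the weights $a_n$ are nonnegative.
Hence $|\wh{N_ak_w}(n)|\le(1-r)\sum_Jr^{J-1}R_J(n)$. The right side is a
convex combination, so Jensen's inequality and \eqref{eq:tau} give
\begin{equation}\label{eq:kernel}
 (1-|w|^2)\sum_{n\ge0}|\wh{N_ak_w}(n)|^2
 \le(1-r^2)(1-r)\sum_{J\ge1}r^{J-1}J\tau=(1+r)\tau\le2\tau .
\end{equation}

\smallskip\noindent\emph{Averaging.}
Cut the integral $1/A_n=\int_{A_n/2}^{A_n}t^{-2}\,dt$ at the powers of two
and substitute $t=2^js$. This gives
\[
 \frac1{A_n}=\int_1^2\sum_j\frac{\one_{W_j(s)}(n)}{2^js}\,\frac{ds}s .
\]
Since $\wh{N_af}(n)=\wh{\varphi f}(n)/A_n$, it follows that
\begin{equation}\label{eq:average}
 \langle N_af,g\rangle=\int_1^2B_s\,\frac{ds}s,\qquad
 B_s=\sum_j\frac{\langle\varphi f,P_{W_j(s)}g\rangle}{2^js}.
\end{equation}

\smallskip\noindent\emph{A fixed partition.}
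Fix $s$, and write $t_j=2^js$ and $g_j=P_{W_j(s)}g$. From now on $j$ ranges
over the finitely many indices with $g_j\ne0$. Let $d_j=\deg g_j$, so that
$d_j\in W_j(s)$. Define $G=(G_j)$ and $U=(U_j)$ on $\T$ by
\[
 G_j=\frac1{t_j}\sum_{l=0}^{d_j}a_lz^{d_j+1-l},\qquad
 U_j=z^{d_j+1}\,\overline{g_j}\,f .
\]
Both are analytic polynomials, and $G(0)=0$. On $\T$ we have
$U_j\overline{G_j}=t_j^{-1}\big(\sum_{l\le d_j}a_lz^l\big)f\,\overline{g_j}$.
The terms of $\varphi$ of degree greater than $d_j$ do not affect
$\langle\varphi f,g_j\rangle$. Therefore
\[
 B_s=\int_\T\langle U,G\rangle\,dm,\qquad |U|=|f|\,\cS_sg\quad\text{on }\T .
\]
To check the hypothesis of Lemma~\ref{lem:feff}, compute
\[
 \frac{G_j(z)-G_j(w)}{z-w}
 =\frac1{t_j}\sum_{l+k\le d_j}a_lw^kz^{d_j-l-k}
 =\sum_{n=0}^{d_j}\frac{A_n}{t_j}\,\wh{N_ak_w}(n)\,z^{d_j-n}.
\]
If $d_j\ge n$, then $A_n\le A_{d_j}<2t_j$. Summing a geometric series gives
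$\sum_{j:\,d_j\ge n}(A_n/t_j)^2\le16/3$. By Parseval's identity and
\eqref{eq:kernel},
\[
 \int_\T|G-G(w)|^2\,\mathsf P_w\,dm
 =(1-|w|^2)\sum_{n\ge0}|\wh{N_ak_w}(n)|^2\sum_{j:\,d_j\ge n}\frac{A_n^2}{t_j^2}
 \le\frac{32}3\,\tau .
\]
Lemma~\ref{lem:feff} now yields
$|B_s|\le11\,\tau^{1/2}\int_\T|f|\,\cS_sg\,dm$. Insert this in
\eqref{eq:average} and note that $11\log2<8$.
\end{proof}

\begin{corollary}\label{cor:two}
The inequalities \eqref{eq:two} hold.
\end{corollary}

\begin{proof}
The lower bound is immediate from \eqref{eq:tau}. Since
$\|\cS_sg\|_2=\|g\|_2$, Theorem~\ref{thm:bil} gives
$\|N_af\|_2\le8\tau(a)^{1/2}\|f\|_2$ for polynomials $f$. This extends to
$H^2$ by density, because each coefficient of $N_af$ depends continuously
on $f$.
\end{proof}

\section{The square function of the level sets}\label{sec:lp}

\subsection{A multiplier estimate}

In this subsection we identify $\T$ with $\mathbb R/\Z$. We write $|x|$ for
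the distance from $x$ to $\Z$, and $|E|$ for the measure of a set $E$. For a
finitely supported $\sigma:\Z\to\mathbb C$, put
\[
 \check\sigma(x)=\sum_n\sigma(n)e^{2\pi inx},\qquad
 T_\sigma g=\check\sigma*g,\qquad
 \Delta\sigma(n)=\sigma(n+1)-\sigma(n).
\]
Since $|x|\le|1-e^{2\pi ix}|$, Parseval's identity gives
\begin{equation}\label{eq:moment}
 \int_\T|x|^2|\check\sigma(x)|^2\,dx\le\|\Delta\sigma\|_{\ell^2}^2 .
\end{equation}

Mikhlin's condition says that $|\Delta\sigma|$ can exceed $1/J$ only on one
interval of length about $J$, centred at the origin. The next result allows
about $M$ such intervals, placed anywhere.

\begin{proposition}[Multiplier estimate]\label{prop:mult}
Let $M\ge1$, and let $\sigma$ be finitely supported with $|\sigma|\le1$.
Put $E_J=\{n:|\Delta\sigma(n)|>1/J\}$, and suppose that
\begin{equation}\label{eq:cover}
 \#\{n\in\Z:\dist(n,E_J)\le J\}\le MJ\qquad\text{for all integers }J\ge1,
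\end{equation}
where $\dist(n,\varnothing)=\infty$. Then
$\|T_\sigma g\|_q\lesssim_qM^{|1/q-1/2|}\|g\|_q$ for $1<q<\infty$.
\end{proposition}

For a fixed set of $M$ singular frequencies, bounds of this order are due
to Nazarov, Oberlin and Thiele \cite{NOT} and Bernicot \cite{Be}. A general
multiscale theory, with closely related weak-type estimates, is developed
by Bakas et al.\ \cite{BCD}. The case needed here has a direct proof.
Following Duong and McIntosh \cite{DM}, we move a frequency-localized part
of each bad function into the good function. We estimate that part by
duality, as in Hofmann and Martell \cite{HM}.

\begin{proof}
We prove that
\begin{equation}\label{eq:weak}
 \big|\{|T_\sigma g|>2\sqrt M\lambda\}\big|\lesssim\|g\|_1/\lambda
 \qquad(\lambda>0).
\end{equation}
Thus $T_\sigma$ has weak $(1,1)$ norm $\lesssim\sqrt M$. It is also a
contraction on $L^2$, so Marcinkiewicz interpolation gives the $L^q$ bound
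$C_q(\sqrt M)^{2/q-1}$ for $1<q<2$. The case $q>2$ follows by duality, since
$\bar\sigma$ satisfies the same hypotheses.

\smallskip\noindent\emph{Splitting the symbol.}
For each $J$ put
\[
 \chi_J(n)=\max\{0,\,1-\dist(n,E_J)/J\},\qquad \sigma_J=(1-\chi_J)\sigma .
\]
Then $0\le\chi_J\le1$ and $|\Delta\chi_J|\le1/J$. Both $\chi_J$ and
$\Delta\chi_J$ vanish outside the set counted in \eqref{eq:cover}. Hence
$\|\chi_J\|_{\ell^2}^2\le MJ$ and $\|\Delta\chi_J\|_{\ell^2}^2\le M/J$, and
\eqref{eq:moment} gives
\begin{equation}\label{eq:chi}
 \int_\T(1+J^2|x|^2)\,|\check\chi_J(x)|^2\,dx\le2MJ .
\end{equation}
Next,
$\Delta\sigma_J(n)=(1-\chi_J(n))\Delta\sigma(n)-\sigma(n+1)\Delta\chi_J(n)$,
and the first term vanishes on $E_J$. Grouping the other $n$ by the size of
$\Delta\sigma(n)$, we find
\[
 \sum_{n\notin E_J}|\Delta\sigma(n)|^2
 \le\sum_{i\ge0}\frac{\#E_{2^{i+1}J}}{(2^iJ)^2}\le\frac{4M}J .
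\]
So $\|\Delta\sigma_J\|_{\ell^2}\le3\sqrt{M/J}$. By Cauchy--Schwarz and
\eqref{eq:moment},
\begin{equation}\label{eq:tail}
 \int_{|x|\ge1/J}|\check\sigma_J(x)|\,dx\le3\sqrt{M/J}\,\sqrt{2J}\le5\sqrt M .
\end{equation}

\smallskip\noindent\emph{Splitting the function.}
Since $T_\sigma$ is continuous from $L^1$ to $L^\infty$, it suffices to
prove \eqref{eq:weak} for dyadic step functions $g$. We may assume that
$\lambda>\|g\|_1$. Let $I$ run over the finitely many maximal dyadic arcs
with $\int_I|g|>\lambda|I|$. Let $\Omega$ be their union, and put
$g_I=g\one_I$ and $J_I=1/|I|$. Then
\[
 \|g_I\|_1\le2\lambda|I|,\qquad |\Omega|\le\|g\|_1/\lambda,\qquad
 |g|\le\lambda\ \text{ off }\Omega .
\]
Applying $\sigma=\sigma\chi_{J_I}+\sigma_{J_I}$ to each $g_I$ gives
$T_\sigma g=T_\sigma h+b$, where
\[
 h=g\one_{\T\setminus\Omega}+\sum_I\check\chi_{J_I}*g_I,\qquad
 b=\sum_I\check\sigma_{J_I}*g_I .
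\]
Let $\Omega^*$ be the union of the concentric triples of the arcs $I$. By
\eqref{eq:tail}, $\int_{\T\setminus\Omega^*}|b|\le5\sqrt M\|g\|_1$. Therefore
\begin{equation}\label{eq:bad}
 \big|\{|b|>\sqrt M\lambda\}\big|\le|\Omega^*|+5\|g\|_1/\lambda
 \le8\|g\|_1/\lambda .
\end{equation}

\smallskip\noindent\emph{The $L^2$ part.}
Let $\|v\|_2=1$ and put $v^*=(\mathcal M|v|^2)^{1/2}$. For $y\in I$ and
$J=J_I$, Cauchy--Schwarz and \eqref{eq:chi} give
\[
 \int_\T|\check\chi_J(x-y)|\,|v(x)|\,dx
 \le\Big(2M\int_\T\frac{J\,|v(x)|^2}{1+J^2|x-y|^2}\,dx\Big)^{1/2}
 \lesssim\sqrt M\,\inf_Iv^* .
\]
The last step follows by splitting $\T$ along the dilates $2^kI$. The
maximal theorem gives $|\{v^*>t\}|\lesssim t^{-2}$, and so
\begin{align*}
 \Big|\sum_I\int_\T(\check\chi_{J_I}*g_I)\,\bar v\,dx\Big|
 &\lesssim\sqrt M\lambda\sum_I|I|\inf_Iv^*\le\sqrt M\lambda\int_\Omega v^*\,dx\\
 &\lesssim\sqrt M\lambda\int_0^\infty\min\{|\Omega|,t^{-2}\}\,dt
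 =2\sqrt M\lambda\,|\Omega|^{1/2}.
\end{align*}
Hence
$\|h\|_2^2\lesssim\lambda\|g\|_1+M\lambda^2|\Omega|\lesssim M\lambda\|g\|_1$.
By Chebyshev's inequality,
$|\{|T_\sigma h|>\sqrt M\lambda\}|\lesssim\|g\|_1/\lambda$. Together with
\eqref{eq:bad}, this proves \eqref{eq:weak}.
\end{proof}

\subsection{From testing to the square function}

\begin{theorem}[Square-function bound]\label{thm:lp}
Suppose that $\tau(a)<\infty$ and $1<q<\infty$. For $1\le s\le2$ and every
analytic polynomial $g$,
\[
 \|\cS_sg\|_q\lesssim_q\tau(a)^{|1/q-1/2|}\,\|g\|_q .
\]
\end{theorem}

\begin{proof}
List the finite blocks that meet $[0,\deg g]$ as $V_i=[n_i,n_{i+1})$,
$0\le i\le r$. Set aside $V_0$, $V_r$ and the infinite block, if they exist.
By \eqref{eq:riesz} they contribute at most $C_q\|g\|_q$. For $0<i<r$, let
$\psi_i$ be the trapezoid that equals $1$ on $[n_i,n_{i+1}]$, vanishes
outside $(n_{i-1},n_{i+2})$, and is affine on the two intervals in between.
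For signs $\epsilon_i=\pm1$, put
\[
 \sigma=\frac12\sum_{0<i<r}\epsilon_i\psi_i ,
\]
and set $\epsilon_i=0$ for all other $i$. Then $\sigma$ vanishes outside
$(n_0,n_{r+1})$, is affine on each $[n_i,n_{i+1}]$, and satisfies
$\sigma(n_i)=(\epsilon_{i-1}+\epsilon_i)/2$. Hence $|\sigma|\le1$, and
$|\Delta\sigma|\le1/\#V_i$ on $V_i$. Thus every point of $E_J$ lies in a
block with fewer than $J$ elements.

Suppose that $\dist(n,E_J)\le J$. Then such a block $W_j(s)$ lies strictly
between $n-2J$ and $n+2J$. Consequently $A_{n-2J}<2^js$ and
$A_{n+2J}\ge2^{j+1}s$, so that
\[
 R_{4J}(n+2J)>1/2 .
\]
By \eqref{eq:tau}, at most $16\,\tau(a)J$ integers $n$ have this property.
So Proposition~\ref{prop:mult} applies with $M=16\,\tau(a)$, for every
choice of signs.

Since $P_{V_i}g=P_{V_i}T_{\psi_i}g$, estimate \eqref{eq:riesz} and
Khintchine's inequality give
\begin{align*}
 \Big\|\Big(\sum_{0<i<r}|P_{V_i}g|^2\Big)^{1/2}\Big\|_q
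 &\lesssim_q\Big\|\Big(\sum_{0<i<r}|T_{\psi_i}g|^2\Big)^{1/2}\Big\|_q\\
 &\lesssim_q\max_\epsilon\|T_\sigma g\|_q
 \lesssim_q\tau(a)^{|1/q-1/2|}\|g\|_q .\qedhere
\end{align*}
\end{proof}

\section{The Hardy-space bounds}\label{sec:hp}

Fix $1<p<\infty$. The exponent $\gamma=\frac12+|\frac1p-\frac12|$ of
Theorem~\ref{thm:main} is the same for $p$ and $p'$.

\subsection{Sufficiency}

Suppose that $\tau(a)<\infty$, and let $f$ be an analytic polynomial. Then
$N_af\in H^2$ by Corollary~\ref{cor:two}. For every trigonometric polynomial
$g$, Theorem~\ref{thm:bil}, H\"older's inequality and Theorem~\ref{thm:lp}
give
\[
 |\langle N_af,g\rangle|=|\langle N_af,P_+g\rangle|
 \le8\,\tau(a)^{1/2}\|f\|_p\sup_s\|\cS_sP_+g\|_{p'}
 \lesssim_p\tau(a)^\gamma\|f\|_p\|g\|_{p'} .
\]
By duality, and by density as in Corollary~\ref{cor:two},
\begin{equation}\label{eq:upper}
 \|N_a\|_{p\to p}\lesssim_p\tau(a)^\gamma .
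\end{equation}

\subsection{Necessity}

Suppose that $N_a$ is bounded on $H^p$. We truncate the weights so that the
testing constant is known to be finite. Fix $L\ge0$, and let $b_n=a_n$ for
$n\le L$ and $b_n=0$ for $n>L$. With $\varphi_L=\sum_{n\le L}a_nz^n$, a
comparison of coefficients shows that
\begin{equation}\label{eq:trunc}
 N_bf=S_LN_af+(\mathrm{Id}-S_L)\Big(\frac{\varphi_L}{A_L}\,f\Big),
 \qquad\Big\|\frac{\varphi_L}{A_L}\Big\|_\infty\le1 .
\end{equation}
The first term involves only $\wh f(0),\dots,\wh f(L)$. So $N_b$ is bounded
on $H^2$, and $\tau(b)<\infty$. Also $\|N_a\|_{p\to p}\ge1$, because $N_a1$
has constant term $1$. Hence \eqref{eq:trunc} and \eqref{eq:riesz} give
$\|N_b\|_{p\to p}\lesssim_p\|N_a\|_{p\to p}$, uniformly in $L$.

Apply the Riesz--Thorin theorem to $N_bP_+$ between $L^p$ and $L^{p'}$, and
use \eqref{eq:upper} for the weights $b$ and the exponent $p'$:
\[
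 \tau(b)\le\|N_b\|_{2\to2}^2
 \lesssim_p\|N_b\|_{p\to p}\,\|N_b\|_{p'\to p'}
 \lesssim_p\|N_a\|_{p\to p}\,\tau(b)^\gamma .
\]
Dividing by $\tau(b)^\gamma$ gives
$\tau(b)^{1-\gamma}\lesssim_p\|N_a\|_{p\to p}$. The rows $0,\dots,L$ of
$N_a$ and $N_b$ agree, so $J^{-1}\sum_{n\le L}R_J(n)^2\le\tau(b)$ for every
$J$. Since $\gamma<1$, letting $L\to\infty$ gives
\begin{equation}\label{eq:lower}
 \tau(a)^{1-\gamma}\lesssim_p\|N_a\|_{p\to p}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:two} is \eqref{eq:two}, and \eqref{eq:upper} and
\eqref{eq:lower} together are \eqref{eq:p}. They give
(i)$\Rightarrow$(iii)$\Rightarrow$(iv). The implications
(iv)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial.
\end{proof}

\section{The dependence on the testing constant}

This section is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:example}
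For every $1<p<\infty$ and every integer $L\ge1$, there are weights $a$ with
\[
 \tau(a)\asymp L,\qquad\|N_a\|_{2\to2}\asymp L^{1/2},\qquad
 \|N_a\|_{p\to p}\asymp_pL^{1/p'} .
\]
In particular, the two operator norms are not uniformly comparable for any
$p\ne2$.
\end{proposition}

\begin{proof}
Take $a_n=t^n$ for $0\le n\le L$ and $a_n=0$ for $n>L$. Then
\[
 N_af=S_{L-1}N_af+(\mathrm{Id}-S_{L-1})(\varphi f/A_L).
\]
Let $t\to\infty$ with $L$ fixed. Then $a_n/A_n\to1$ for $n\le L$, and
$\varphi/A_L\to z^L$ uniformly on $\T$. So $N_a$ converges, in operator norm
on both $H^2$ and $H^p$, to
\[
 Tf=f(0)D_L+z^Lf .
\]
Since $T1=D_{L+1}$, we have
$\|D_{L+1}\|_p\le\|T\|_{p\to p}\le\|D_L\|_p+1$, and likewise for the exponent
$2$. The standard estimate $\|D_L\|_p\asymp_pL^{1/p'}$ and \eqref{eq:two}
now give the claim for large $t$.
\end{proof}

\begin{remark}
The upper exponent in \eqref{eq:p} for $p<2$, and the lower exponent for
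$p>2$, can be replaced by $1/2$; compare \cite[Theorems~4.5 and~4.8]{St}.
Our argument gives this too if one admits Rubio de Francia's inequality
\cite{RdF}, by which $\|\cS_sg\|_q\lesssim_q\|g\|_q$ for $q\ge2$. Using it in
place of Theorem~\ref{thm:lp} in that range, Section~\ref{sec:hp} yields
\[
 \tau(a)^{\min\{1/2,\,1/p'\}}\lesssim_p\|N_a\|_{p\to p}
 \lesssim_p\tau(a)^{\max\{1/2,\,1/p'\}} .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} O.~Bakas, V.~Ciccone, F.~Di Plinio, M.~Fraccaroli,
I.~Parissis and M.~Vitturi, \emph{Singular multipliers on multiscale Zygmund
sets}, arXiv:2406.17521.

\bibitem{Be} F.~Bernicot, \emph{Multi-frequency Calder\'on--Zygmund analysis
and connexion to Bochner--Riesz multipliers}, arXiv:1211.5218.

\bibitem{Bo} D.~Borwein, \emph{N\"orlund operators on $l_p$}, Canad. Math.
Bull. \textbf{36} (1993), 8--14.

\bibitem{BC} D.~Borwein and F.~P.~Cass, \emph{N\"orlund matrices as bounded
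operators on $l_p$}, Arch. Math. \textbf{42} (1984), 464--469.

\bibitem{CK} F.~P.~Cass and W.~Kratz, \emph{N\"orlund and weighted mean
matrices as operators on $l_p$}, Rocky Mountain J. Math. \textbf{20} (1990),
59--74.

\bibitem{DM} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators
with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana
\textbf{15} (1999), 233--265.

\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several
variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed.,
Springer, 2014.

\bibitem{HM} S.~Hofmann and J.~M.~Martell, \emph{$L^p$ bounds for Riesz
transforms and square roots associated to second order elliptic operators},
Publ. Mat. \textbf{47} (2003), 497--515.

\bibitem{NOT} F.~Nazarov, R.~Oberlin and C.~Thiele, \emph{A
Calder\'on--Zygmund decomposition for multiple frequencies and an application
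to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010),
529--545.

\bibitem{RdF} J.~L.~Rubio de Francia, \emph{A Littlewood--Paley inequality
for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), 1--14.

\bibitem{Sis} A.~G.~Siskakis, \emph{Composition semigroups and the Ces\`aro
operator on $H^p$}, J. London Math. Soc. (2) \textbf{36} (1987), 153--164.

\bibitem{SS} P.~Sj\"ogren and P.~Sj\"olin, \emph{Littlewood--Paley
decompositions and Fourier multipliers with singularities on certain sets},
Ann. Inst. Fourier \textbf{31} (1981), 157--175.

\bibitem{St} G.~Stylogiannis, \emph{Bounded N\"orlund operators on Hardy
spaces}, arXiv:2611.33006.

\bibitem{Tr} S.~Treil, \emph{A remark on the reproducing kernel thesis for
Hankel operators}, arXiv:1201.0063.

\end{thebibliography}
\end{document}
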